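# A Sharp Threshold for the Random-Walk Generation of Erdős–Rényi Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random deletion and insertion of edges drives a network to its maximum-entropy state, an Erdős–Rényi (ER) graph. Bridgewater, Boykin and Roychowdhury proposed to imitate this process locally, with random walks of length $\log N$, and to use it for load balancing. We prove that a bias-corrected form of their protocol works, and we determine to leading order both the walk length and the time it needs. Let the mean in-degree $k$ be at least a constant times $\ln N$, with $\ln k=o(\sqrt{\ln N})$. We show that (i) the law of the whole graph approaches the ER law in total variation when the walks are longer than $2\ln N/\ln k$, and stays asymptotically singular to it when they are shorter, and (ii) above this threshold, convergence occurs abruptly after $\ln N$ edge lifetimes, even from a ring. No implementation of uniform edge deletion can be faster. In the resulting load balancer the $N$ server loads become jointly independent and binomial.

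## I. Introduction and Motivation

Random graphs make good overlay networks, but a network with no central authority must produce them by local moves. Bridgewater, Boykin and Roychowdhury [1] proposed to do this by thermalization. They took a global dynamic that deletes and inserts random edges, and replaced its random choices by the endpoints of walks of length $\log N$. Identifying a node's in-degree with its free capacity then gave a load balancer. Their evidence that the local dynamic produces ER graphs consists of simulations and the argument that such walks are well mixed.

Rigorous results have since been obtained for several other local rules.

- The flip chain [2] converges to a random regular graph, but the known bounds require polynomially many updates per edge [3,4]. It is known to reach an expander much sooner [5,6]: $O(\log^2N)$ updates per edge suffice at degree $\Omega(\log^2N)$ [6].
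- Massoulié and Varloot [7] obtained equilibrium after polylogarithmically many updates per node, for two sets of pointers that move in alternating phases over a permanent ring. PeerSwap [8] randomizes the positions of the nodes in a fixed topology.
- The closest work is that of Götte, Hinnenthal, Scheideler and Werthmann [9]. They repeatedly replace all edges by the endpoints of short walks, in synchronous rounds on a regularized graph, and reach constant conductance in $O(\log N)$ rounds. A separate stage with walks of length $O(\log N)$ could then sample a random graph.

In this paper we analyze the dynamic of [1], with a few local corrections. It has no rounds, stages or permanent edges, and it is not reversible. We show that it generates the ER ensemble above the threshold walk length

$$\ell_*=\frac{2\ln N}{\ln k},$$

and fails to do so below it. This length is smaller than $\log N$ by a factor of order $\log k$. It is also twice the length at which a single walk is already mixed, so mixing of the walks is not the right criterion. Above the threshold, the graph equilibrates after $(1+o(1))\ln N$ updates per edge, which is optimal. To our knowledge, neither an optimal equilibration time nor a sharp walk-length threshold was known for any local generator of random graphs.

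The first stage of our proof follows the strategy of [9], combining the expansion of graph powers [10] with cut counting [11]. The main additions are an exact rate equation that controls the degrees before any mixing has occurred, and a nearly optimal eigenvalue bound for edges whose law depends on the current graph.

Section II defines the ensemble and the global dynamic. Section III bounds its relaxation time. Section IV gives the local protocol, the main theorem and its proof, and Section V applies it to load balancing.

## II. Maximum Entropy Ensemble

A state is a directed multigraph on $V=\{1,\dots,N\}$, with loops allowed. Write $i(v)$ for the in-degree of $v$, $d(v)$ for its total degree, and $m$ for the number of edges. Let $k$ be an integer. Each node has $C\ge2k$ slots, and each incoming edge occupies one of them.

Among laws on slot configurations with $kN$ expected edges, entropy is largest when the slots are independent, each holding an edge with probability $k/C$, with a uniformly random tail. Call this law $\nu$. Its in-degrees are independent $\mathrm{Bin}(C,k/C)$ variables.

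We also allow $C=\infty$. Each ordered pair then carries an independent $\mathrm{Poisson}(k/N)$ number of edges. Merging parallel edges and discarding loops gives exactly the directed ER graph with $p=1-e^{-k/N}$.

Put

$$w(u)=\frac{C-i(u)}{C-k},\qquad \kappa=\frac{C}{C-k}\in[1,2],\qquad r=\frac{kN}{\max(m,1)},$$

with $w=\kappa=1$ when $C=\infty$. The *global dynamic* runs in continuous time:

$$\text{each edge is deleted at rate } r,\qquad \text{an edge } v\to u \text{ is inserted at rate } rk\,w(u)/N. \tag{1}$$

As in the rate equations of [1], a node loses edges in proportion to $i$ and gains them in proportion to $C-i$. When $m\approx kN$, one unit of time is one edge lifetime.

Without the factor $r$, the slots evolve independently and $\nu$ is stationary (compare [12]). With it, the stationary law is $\nu^*\propto\max(m,1)\,\nu$. Under $\nu$ the edge count has mean $kN$ and variance at most $kN$, so

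$$\|\nu^*-\nu\|_{TV}=O\big((kN)^{-1/2}\big).$$

## III. Rate Equations and the Relaxation Time

Under (1) the edge count is itself a birth–death chain. For $m\ge1$ it falls at rate $kN$ and rises at rate

$$\rho(m)=\kappa\,(kN)^2\Big(\frac1m-\frac1{NC}\Big).$$

**Lemma 1.** Fix $0<\delta\le1/10$ and let $s\le N$. Start the global dynamic from any random state. Suppose that, with probability $1-o(1)$, we have $|m_t-kN|\le\delta kN$ for all $t\le s$. Then its law at time $s$ is within $o(1)+O(kNe^{-(1-2\delta)s})$ of $\nu$ in total variation.

*Proof.* A stationary copy $m'_t$ also stays in this window with probability $1-o(1)$. Indeed, it crosses any level at mean rate at most $2kN$ times the stationary mass on either side, and the mass outside the window is exponentially small in $kN$.

Couple $m$ and $m'$ so that they fall together and rise together as often as possible. Inside the window their gap never increases, and it decreases by one at rate

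$$|\rho(m)-\rho(m')|\ge(1+\delta)^{-2}|m-m'|\ge(1-2\delta)|m-m'|.$$

So the law of $m_s$ is within the stated error of stationarity.

Given the path of $m$, each fall deletes a uniform edge, and each rise fills a uniform empty slot with a uniform tail. An initial edge is deleted at rate $r\ge1-\delta$ inside the window. Hence, up to the stated error, all initial edges are gone by time $s$, and all tails are independent and uniform. For $C=\infty$ the same holds for the heads.

For finite $C$, run a second set of occupied slots along the same path of $m$, starting from a uniform set of size $m_0$. It stays uniform. Match the occupied slots of the two copies bijectively, using the identity on common slots, and do the same for the empty slots. Always update matched slots together. The number of mismatches never increases, and each is removed at rate at least $r$. So the copies agree at time $s$, up to the stated error.

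Thus the state given $m_s$ has, up to that error, the law $\nu(\cdot\mid m_s)=\nu^*(\cdot\mid m_s)$. ∎

The next lemma converts a rate equation into a bound valid at all times. For a jump process, write $\mu$ for the drift and $\Gamma$ for the sum of rate times squared jump size.

**Lemma 2.** Let $Y_t$ be a function of the state of a Markov chain with total jump rate at most $N^2$, plus a deterministic term whose derivative is at most $N^2$ in absolute value. Let the jumps of $Y$ have size at most $J$, let $0<\theta\le\min(1,1/J)$, and let $Y_0\le y$. Suppose that, before a stopping time $\tau$,

$$\mu+\theta\Gamma\le0\quad\text{whenever }Y>y.$$

Then $Y$ reaches $y+h$ by time $\min(\tau,T)$ with probability at most $(1+3N^2T)e^{-\theta h}$.

*Proof.* Since $e^x\le1+x+x^2$ for $|x|\le1$, the drift of $e^{\theta(Y-y)}$ is nonpositive when $Y>y$. Otherwise it is at most $3N^2$. Apply optional stopping. ∎

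## IV. Local Dynamics and Convergence Results

A step of a walk chooses one of the $d(v)$ edge ends at the current node uniformly, and crosses that edge regardless of its direction. Walks are treated as instantaneous. Fix an even integer $\ell$ and a large constant $B$.

**1.** *Initial graph.* All degrees lie in $[k,4k]$, all in-degrees are at most $3k/2$, and every cut contains at least $B\ln N$ edges. We call such a graph *admissible*.

For $k\ge B\ln N$ the ring lattice of [1] is admissible. Any connected graph of maximum degree at most $k/(B\ln N)$ can be made admissible locally. Replace each link by $\lceil\frac12B\ln N\rceil$ edges in each direction, and add loops until every in-degree is $k$.

**2.** *Edge deletion.* Every node, at rate $k$, starts a walk of $\ell+1$ steps. The last edge crossed is deleted.

**3.** *Edge insertion.* Node $u$, at rate $4k\,w(u)$, starts a walk of $\ell$ or $\ell+1$ steps, chosen by a fair coin. The endpoint $v$ accepts with probability $\min\{1,k/(2d(v))\}$. If it accepts, the edge $v\to u$ is inserted.

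These rules differ from those of [1] in four ways. Links are used in both directions. The acceptance step removes the walk's preference for high degrees. The coin removes periodicity. Finally, deletion walks start at all nodes and remove the edge they last crossed; Section V allows arbitrary starting nodes after thermalization.

Let $G_t$ be the state at time $t$, and let $\mathcal D(t)$ be the total variation distance between its law and $\nu$.

**Theorem.** Fix $a\ge1$ and $0<\varepsilon<1$. There are constants $B=B(a)$ and $\ell_0$ with the following property. Let $N\to\infty$ with $k\ge B\ln N$ and $\ln k=o(\sqrt{\ln N})$. Uniformly over $2k\le C\le\infty$, admissible initial graphs, and the indicated $\ell$ and $t$:

**(a)** If $\ell\ge(1+\varepsilon)\ell_*$, then $\mathcal D(t)\to0$ for $(1+\varepsilon)\ln N\le t\le N^a$.

**(b)** If $\ell\ge(1+\varepsilon)\ell_*$, then $\mathcal D(t)\to1$ for $t\le(1-\varepsilon)\ln N$.

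**(c)** If $\ell_0\le\ell\le(1-\varepsilon)\ell_*$, then $\mathcal D(t)\to1$ for $1\le t\le N^a$.

The range of $k$ includes every polylogarithmic degree above $B\ln N$. A degree of order $\ln N$ is needed, because below $k=\frac12\ln N$ the ER graph has isolated nodes, which no walk can reach. Some upper limit on $t$ is also needed, because a disconnection is permanent.

Throughout the proof $T=N^a$, "w.h.p." means with probability $1-o(1)$, and $c,c_0,c_1$ are positive absolute constants.

### A. Transition rates and degrees

Let $A$ be the symmetric adjacency matrix, with loops counted twice, and let $D$ be the diagonal matrix of degrees. Define

$$P=D^{-1}A,\qquad Q=\tfrac12P^\ell(I+P),\qquad S=QD^{-1},$$

$$z_0=P^\ell D^{-1}\mathbf 1,\qquad z=S\mathbf 1=\tfrac12(z_0+Pz_0).$$

The matrices $S$ and $P^\ell D^{-1}$ are symmetric. As long as all degrees are at least $k/2$,

$$v\to u\text{ is inserted at rate }2k^2w(u)S(u,v), \tag{2}$$

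$$\text{an edge with ends }u,v\text{ is deleted at rate }k\,[z_0(u)+z_0(v)]. \tag{3}$$

Sum these rates over the edge ends at $v$. The mean upward and downward speeds of $d(v)$ are

$$d^+=2k^2\Big[w(v)z(v)+\sum_uw(u)S(u,v)\Big],\qquad d^-=2k\,d(v)z(v). \tag{4}$$

For $C=\infty$ this gives $d^+/d^-=2k/d(v)$ exactly, whatever the topology and the walk length. The degrees therefore feel the correct restoring force long before the walks mix.

Call a state *regular* if $k/2\le d(v)\le6k$ and $w(v)\ge1/20$ for all $v$. In a regular state the entries of $z_0$ and $z$, which are averages of $1/d$, lie in $[1/(6k),2/k]$. Hence all deletion rates lie in $[1/3,4]$, and so does $r$. Let $\tau$ be the first time the state is not regular.

**Lemma 3.** W.h.p. $\tau>T$.

*Proof.* Recall that $w\le2$. Before $\tau$ the following hold.

- If $d(v)>5k$, then (4) gives $d^+\le\frac45d^-$.
- If $d(v)<3k/4$, then $w(v)\ge1$, so $d^-\le\frac34d^+$.
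- If $w(v)<1/10$, then $i(v)\ge1.9k$. So $i(v)$ falls at rate at least $0.6k$ and rises at rate $2k^2w(v)z(v)\le0.4k$.

Jumps have size at most 2, so Lemma 2 applies in each case with $\theta=1/18$. None of the three conditions holds initially, and leaving the regular states requires a further displacement of at least $k/20$. The total probability is at most $3N(1+3N^2T)e^{-k/360}$, which is $o(1)$ for large $B$. ∎

### B. Growth of expansion

Let $\partial U$ be the number of edges between $U$ and its complement. Use the inner product $\langle f,g\rangle=\sum_vd(v)f(v)g(v)$, and put

$$q(U)=\langle\mathbf 1_U,(I-Q)\mathbf 1_U\rangle=\sum_{u\in U,\,v\notin U}d(u)Q(u,v).$$

The next lemma is a version of the Kwok–Lau inequality [10] for irregular graphs without laziness.

**Lemma 4.** In a regular state, let $1\le|U|\le N/2$. Suppose $\partial W\ge\phi$ for every $W$ with $\min(|W|,N-|W|)\ge|U|/2$. Then

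$$q(U)\ge\tfrac12\partial U\qquad\text{and}\qquad q(U)\ge\min\{k|U|/128,\ \sqrt\ell\,\phi/17\}.$$

*Proof.* Write $q=q(U)$. For $x\in[-1,1]$ and even $\ell$,

$$1-\frac{x^\ell(1+x)}2\ \ge\ \frac12\max\Big\{1-x,\ \frac{\ell(1-x)}{1+\ell(1-x)}\Big\}.$$

The first term in the maximum gives $q\ge\partial U/2$. The second shows that $f=(I+\ell(I-P))^{-1}\mathbf 1_U$ satisfies

$$\langle f-\mathbf 1_U,f-\mathbf 1_U\rangle+\ell\sum_{\text{edges}}(f(u)-f(v))^2\le2q .$$

Hence $X=\{v:|f(v)-\mathbf 1_U(v)|\ge1/4\}$ has total degree at most $32q$. If $|X|>|U|/2$, then $q\ge k|U|/128$.

Otherwise, for $1/4<h<3/4$ the set $\{f>h\}$ agrees with $U$ outside $X$, so its cut has at least $\phi$ edges. An edge in any of these cuts either touches $X$ or leaves $U$. There are at most $32q+2q$ such edges. Integrating over $h$ and using the Cauchy–Schwarz inequality gives

$$\phi/2\le\sqrt{34q\cdot2q/\ell}.\qquad∎$$

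Let $\lambda(G)$ be the largest modulus of an eigenvalue of $P$ other than the top one.

**Lemma 5.** Let $\ell\ge\ell_0$. W.h.p. $G_t$ is connected for all $t\le T$, and $\lambda(G_t)\le1-c_1$ for all $t\in[t_1,T]$, where $t_1=O(1+\ln N/\ln\ell)$.

*Proof.* All estimates are made before $\tau$. Give each edge an independent Poisson clock of rate 4, and delete the edge at a ring with probability one quarter of its current rate. Call an edge *durable* if its clock does not ring during its first two time units. This event has probability $e^{-8}$, and we reveal it when the edge is born.

Let $H_0$ consist of the durable initial edges. For $n\ge1$, let $H_n$ consist of the durable edges inserted during $[n-1,n)$. Then $H_n\subseteq G_t$ throughout $[n,n+1]$.

We use the following cut-counting bound [11]. A multigraph with minimum cut $\Lambda>0$ has at most $N^{2j}$ cuts of size at most $j\Lambda$, for every integer $j\ge1$. Consequently, for any constant $b>0$,

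$$\sum_{\emptyset\ne U\ne V}e^{-b\,\partial U}\le N^{-a-2}\quad\text{if }b\Lambda\ge(a+7)\ln N. \tag{5}$$

Set $c_0=e^{-8}/180$, $\gamma=c_0/256$, $g=c_0\sqrt\ell/34$ and $\Lambda_0=\frac12e^{-8}B\ln N$. Choose $\ell_0$ so that $g\ge\max(2,\ell^{1/4})$. We claim that w.h.p., for all $n\le T$,

$$\partial_{H_n}U\ge\min\{\gamma k|U|,\ \Lambda_0g^n\}\qquad(1\le|U|\le N/2). \tag{6}$$

For $n=0$ this follows from the Chernoff bound and (5), applied to $G_0$.

Suppose (6) holds for $n$. During $[n,n+1]$, Lemma 4 applies to $G_t$ with $\phi=\min\{\gamma k|U|/2,\Lambda_0g^n\}$. By (2) and the bound $S(u,v)\ge d(u)Q(u,v)/(6k)^2$, durable edges leaving $U$ are inserted at rate at least $c_0q(U)$. This rate is at least

$$M=c_0\max\Big\{\tfrac12\partial_{H_n}U,\ \min\{k|U|/128,\ \sqrt\ell\,\phi/17\}\Big\},$$

which is known at time $n$. So $\partial_{H_{n+1}}U\ge M/2$, except with probability

$$e^{-M/8}\le e^{-c_0\partial_{H_n}U/16}.$$

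For large $B$, (5) applied to $H_n$ bounds the sum of these probabilities by $N^{-a-2}$. Moreover,

$$M/2\ge\min\{\gamma k|U|,g\phi\}\ge\min\{\gamma k|U|,\Lambda_0g^{n+1}\}.$$

This proves (6), and with it connectivity.

From time $t_1=\lceil\ln(kN)/\ln g\rceil$ on, we have $\partial U\ge\gamma k|U|$ whenever $|U|\le N/2$. By Cheeger's inequality the second eigenvalue of $P$ is then at most $1-c$.

For the smallest eigenvalue we use Trevisan's inequality [13]:

$$1+\lambda_{\min}\ge\frac{\beta^2}{2},\qquad \beta=\min_{0\ne\chi\in\{-1,0,1\}^V}\frac{\sum_{\text{edges}}|\chi_u+\chi_v|}{\sum_vd(v)|\chi_v|}.$$

If the support $U$ of $\chi$ has size at most $N/2$, the numerator is at least $\partial U\ge\gamma k|U|$. Otherwise, since $Q$ is positive semidefinite,

$$\sum_{u,v}d(u)Q(u,v)(\chi_u+\chi_v)^2=2\langle\chi,(I+Q)\chi\rangle\ge kN/2 .$$

So durable edges with $\chi_u+\chi_v\ne0$ are inserted at rate at least $ckN$. Each $H_n$ with $n\ge1$ contains at least $ckN/2$ of them, except with probability $e^{-ckN/8}$. A union bound over the $3^N$ vectors and over $n$ shows that $\beta$ is bounded below by a constant. ∎

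### C. A nearly optimal spectral gap

Put $\eta=\lambda(G)^\ell$. In a regular state the spectral decomposition gives

$$S=\frac{\mathbf 1\mathbf 1^T}{2m}+R,\qquad P^\ell D^{-1}=\frac{\mathbf 1\mathbf 1^T}{2m}+R_0,\qquad\|R\|,\|R_0\|\le\frac{2\eta}k .$$

Here and below, norms are Euclidean. Let $\xi=R_0\mathbf 1$, so that $\|\xi\|\le2\eta\sqrt N/k$. The rates (2) and (3) become

$$\frac{rk\,w(u)}N+2k^2w(u)R(u,v)\qquad\text{and}\qquad r+k\,[\xi(u)+\xi(v)]. \tag{7}$$

These are the global rates (1) plus error terms.

A constant gap is not enough to make the errors negligible at the threshold length. For that we need $\lambda\le k^{-1/2+o(1)}$. We obtain it from edge counts, treating large and small sets separately as in [14,15].

**Lemma 6.** Let $\ell\ge\ell_*/2$. There is a time $t_2=o(\ln N)$ such that w.h.p., for all $t\in[t_2,T]$,

$$\lambda(G_t)=O\big((\ln k)^{3/2}/\sqrt k\big),\qquad |m_t-kN|=O\big(N\sqrt{k\ln k}\big). \tag{8}$$

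*Proof.* Start at time $t_1=o(\ln N)$, and stop if the state ceases to be regular or $\lambda$ exceeds $1-c_1$. Until then,

$$\eta\le\eta_0:=N^{-c_1/\ln k}\le k^{-20}.$$

Let $e(U,W)$ count the edges with head in $U$ and tail in $W$. Let $n_1\le n_2$ be the sizes of the two sets, and put $\alpha=B_1\sqrt{k\ln k}$ for a large constant $B_1$. We show that, for all $U$ and $W$,

$$\big|e(U,W)-k|U||W|/N\big|=O(\alpha\sqrt{n_1n_2}). \tag{9}$$

The left side is at most $6kn_1$, so we may assume $n_2/n_1\le k^2/\alpha^2$.

*Large sets: $n_2\ge Nk^{-10}$.* Write $i(U)=e(U,V)$ and

$$Y=e(U,W)-\frac{|W|}Ni(U)=\sum_{\text{edges }v\to u}\mathbf 1_U(u)\Big(\mathbf 1_W(v)-\frac{|W|}N\Big).$$

Then $|Y|\le6kn_1$. By (7), the global rates give $Y$ the drift $-rY$. The insertion error contributes at most $2k^2\cdot2\sqrt N\cdot\|R\|\sqrt N\le8k\eta N$. The deletion error contributes at most $k\sum_vd(v)|\xi(v)|\le12k\eta N$.

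Each node is involved in events at rate $O(k)$. The squared summand of $Y$ is at most $\mathbf 1_U(u)$, and also at most $\mathbf 1_W(v)+|W|^2/N^2$. Hence $\Gamma=O(kn_1)$.

Put $y=\alpha\sqrt{n_1n_2}$. Our assumptions give $y\ge Nk^{-10}$, so the total drift error is below $y/6$. Since $r\ge1/3$, each of the two processes

$$\pm Y-6kn_1e^{-(t-t_1)/3}$$

has drift at most $-y/6$ whenever it exceeds $y$. Apply Lemma 2 with $h=y$ and $\theta=cy/(kn_1)\le1$. It shows that $|Y|\le3y$ from time $t_1+3\ln(6k)$ until $T$, except with probability

$$2(1+3N^2T)\exp(-cB_1^2n_2\ln k).$$

There are at most $2(ek^{10})^{2n_2}$ pairs of sets with larger size $n_2$. The union bound therefore succeeds for large $B_1$.

By (7), the quantity $Y'=i(U)-k|U|$ has drift $-r\kappa Y'$ with the same error bound, and $\Gamma=O(k|U|)$. The same argument with $n_1=|U|$ and $n_2=N$ gives $|Y'|=O(\alpha\sqrt{|U|N})$ for every $U$. The left side of (9) equals $|Y+|W|Y'/N|$, so (9) holds for large sets.

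*Small sets: $n_2<Nk^{-10}$.* Here $k|U||W|/N\le\sqrt{n_1n_2}$, so it suffices to bound $e(U,W)$. Let $s=\lceil\sqrt{\ln N}\rceil$, and let $t\in[n,n+1]$ for an integer $n\ge t_1+s$. Call an edge *old* if it was present at time $n-s$, and *recent* otherwise.

Every edge is deleted at rate at least $1/3$. With $j=\lceil\sqrt k\rceil$, the probability that some node keeps $j$ old edges until time $n$ is at most

$$N(6k)^je^{-js/3}\le N^{1-\sqrt B/4}.$$

For large $B$, old edges therefore contribute at most $\sqrt k\,n_1$ to $e(U,W)$, for all $n\le T$.

Now take a set $X$ of size $x\le2Nk^{-10}$. Edges inside $X$ are inserted at rate at most

$$4k^2\,\mathbf 1_X^TS\mathbf 1_X\le8kx\,(x/N+\eta_0).$$

Let $L=B_2\ln k$. By the Poisson tail bound, the probability of at least $Lx$ such insertions in $[n-s,n+1]$ is at most

$$\big(k^2\max\{x/N,\eta_0\}\big)^{Lx}\le\max\{x/N,\eta_0\}^{Lx/2}\le(x/N)^{(a+3)x},$$

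when $B_2$ is large. Summing over all $X$ gives $O(N^{-a-2})$, which we can sum over $n\le T$. Taking $X=U\cup W$, the recent edges contribute at most

$$\min\{2Ln_2,\,6kn_1\}\le\sqrt{12Lk\,n_1n_2}.$$

This completes the proof of (9), for all $t\ge t_2=t_1+O(\sqrt{\ln N})$.

Taking $U=W=V$ in (9) gives the bound on $m$. For the eigenvalue we use Lemma 3.3 of Bilu and Linial [15]. If a real symmetric matrix $F$ has row $\ell_1$-norms at most $\Delta$, and $|\mathbf 1_U^TF\mathbf 1_W|\le\alpha'\sqrt{|U||W|}$ for all $U,W$, where $\alpha'\le\Delta$, then

$$\|F\|=O\big(\alpha'(1+\ln(\Delta/\alpha'))\big).$$

Apply this to $F=A-(2k/N)\mathbf 1\mathbf 1^T$, with $\Delta=8k$ and $\alpha'=O(\alpha)$. The matrix $D^{-1/2}AD^{-1/2}$ is then a positive semidefinite rank-one matrix plus one of norm $O(\alpha\ln k/k)$. Weyl's inequalities give (8). ∎

### D. Walks longer than the threshold

Call a regular state *thermal* if it satisfies (8), with the constants of Lemma 6. If $\ell\ge(1+\varepsilon)\ell_*$, every thermal state has

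$$\eta^2\le\big(O(\ln^3k)/k\big)^\ell\le N^{-2-2\varepsilon+o(1)}. \tag{10}$$

**Lemma 7.** Let $\ell\ge(1+\varepsilon)\ell_*$, $s\le N^\varepsilon$ and $t_2\le t\le T-s$. The law of the local trajectory on $[t,t+s]$ is within $o(1)$, in total variation, of that of the global trajectory started from $G_t$.

*Proof.* Modify the local process so that it follows the global rates once it has visited a state that is not thermal. By Lemmas 3 and 6, this changes its law on $[t,t+s]$ by $o(1)$.

Consider two jump processes with the same initial law and rates $\omega,\omega^*$. The relative entropy of their trajectory laws is

$$\mathbb E\int\sum\Big(\omega\ln\frac{\omega}{\omega^*}-\omega+\omega^*\Big)dt\ \le\ \mathbb E\int\sum\frac{(\omega-\omega^*)^2}{\omega^*}\,dt,$$

where the sums run over transitions. In a thermal state, (7) bounds the last sum by

$$8k^2m\sum_{u,v}R(u,v)^2+6k^2\sum_vd(v)\xi(v)^2\ \le\ 240\,kN^2\eta^2. \tag{11}$$

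Here we used $m\le3kN$, $\sum R(u,v)^2\le N\|R\|^2$, and only the weak estimate $\|\xi\|\le2\eta N/k$.

By (10), the relative entropy is at most $sN^{-2\varepsilon+o(1)}=o(1)$. Pinsker's inequality finishes the proof. ∎

*Proof of (a).* Put $s=(1+\varepsilon/2)\ln N$, so that $t-s\ge t_2$. By Lemma 7 we may replace the local dynamic by the global one on $[t-s,t]$. By Lemmas 6 and 7, the global edge count w.h.p. remains $(1+o(1))kN$ on this interval. Lemma 1 with $\delta=\varepsilon/10$ then gives

$$\mathcal D(t)\le o(1)+O(kN^{-\varepsilon/5})=o(1).\qquad∎$$

*Proof of (b).* Fix a spanning tree of $G_0$. W.h.p. each of its edges has deletion rate at most 4 before $t_2$. Afterwards the rate is at most $r+4\eta\sqrt N=1+o(1)$.

Dominate the deletions by independent clocks with these rates. Each clock stays silent until time $(1-\varepsilon)\ln N$ with probability at least $N^{-1+\varepsilon/2}$. So w.h.p. at least $N^{\varepsilon/3}$ tree edges survive.

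Under $\nu$, the expected number of edges on these $N-1$ ordered pairs is less than $k=N^{o(1)}$. Markov's inequality separates the two laws. ∎

This argument uses only that edges are deleted at rate $1+o(1)$, apart from an initial period of length $o(\ln N)$ with bounded rates. A central coordinator deleting uniformly random edges at the same rate could not equilibrate faster.

### E. Walks shorter than the threshold

*Proof of (c).* By Lemmas 3 and 5, we may stop when the graph ceases to be regular and connected. Until then, every node $u$ has some node $v$ at distance exactly two. Since $P^2(v,v)\ge1/(6k)$,

$$P^\ell(u,v)\ge P^2(u,v)\,P^2(v,v)^{\ell/2-1}\ge(6k)^{-\ell/2-1}.$$

Let $Z$ be the number of triangles in the underlying simple undirected graph. By (2), insertions that close a new triangle occur at rate at least

$$cN(6k)^{-\ell/2}\ge\zeta:=N^{\varepsilon/2}.$$

Thus the upward speed $Z^+$ is at least $\zeta$. The downward speed $Z^-$ is at most $12Z$, and the jumps of $Z$ are at most $6k$.

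Apply Lemma 2 to $Y=\zeta\min(t,1)/40-Z$, with $y=0$ and $\theta=1/(12k)$. When $Y>0$ we have $Z<\zeta/40$, and therefore

$$\mu+\theta\Gamma\le\frac\zeta{40}-\frac12Z^++\frac32Z^-\le\frac\zeta{40}-\frac\zeta2+\frac{18\zeta}{40}<0 .$$

Taking $h=\zeta/80$ shows that w.h.p. $Z\ge\zeta/80$ throughout $[1,T]$. Under $\nu$ we have $\mathbb EZ=O(k^3)=N^{o(1)}$. ∎

Two remarks put the threshold in context.

**1.** *Mixed walks are not enough.* Suppose $(1+\varepsilon)\ell_*/2\le\ell\le(1-\varepsilon)\ell_*$. By Lemma 6, after time $t_2$ the endpoint of every walk is within $O(\sqrt N\eta)=o(1)$ of the walk's stationary law. Nevertheless, by (c), the graph is not ER.

**2.** *Other insertion rules gain at most a factor of two.* Consider any Markov rule with total rate at most $N^2$ that changes one edge at a time, keeps degrees at most $6k$, and deletes each edge at rate at most 4. Suppose it inserts edges at total rate at least $N$, always between nodes at distance at most $j=\lfloor(1-\varepsilon)\ell_*/2\rfloor$.

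Let $Z$ now count cycles of length at most $j+1$, including loops and parallel pairs. Then $Z^+\ge N$, $Z^-\le4(j+1)Z$, and the jumps are at most $2(6k)^j=N^{1-\varepsilon+o(1)}$. The proof of (c) gives $Z\ge cN/j$ w.h.p. on $[1,T]$. Under $\nu$, however,

$$\mathbb EZ\le\sum_{n\le j+1}(2k)^n=N^{1-\varepsilon+o(1)}.$$

So no such rule generates the ER ensemble.

## V. A Load-Balancing Paradigm

### A. Previous work

The balancer of [1] is supported by a rate equation for one node, which assumes perfect sampling. Its successor [16] uses greedy walks to narrow the load distribution. Rigorous results on load balancing in networks, surveyed in [17], mostly concern graphs that do not respond to the load. Here the jobs create and destroy the same edges that route them, so the sampling cannot be taken for granted.

### B. The thermalized load balancer

Let $C$ be finite. An incoming edge advertises one unit of free capacity, so the load of $v$ is $C-i(v)$. A job performs a deletion walk and is served by the head of the edge it removes. Each busy slot starts insertion walks at rate $4k/(C-k)$ and is released when one is accepted.

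Above the threshold, in a thermal state, every insertion walk is accepted with probability $kz(u)/2=1/4+o(1)$. Each busy slot is therefore released at rate $(1+o(1))k/(C-k)$, as in the memoryless job model of [1]. A job costs about five walks in all.

Part (a) of the Theorem gives the joint law of the loads. The conclusion survives even if the jobs then enter at a single node.

**Corollary.** Let $\ell\ge(1+\varepsilon)\ell_*$ and $(1+\varepsilon)\ln N\le t\le N^a-N^\varepsilon$. Run the protocol until time $t$. From then on, let the jobs, still arriving at total rate $kN$, enter at nodes chosen by any rule depending on the past. At each fixed time in $[t,t+N^\varepsilon]$, the load vector is within $o(1)$ in total variation of $N$ independent $\mathrm{Bin}(C,1-k/C)$ variables.

*Proof.* If the entry node has conditional law $p$, then (7) holds with $\xi=NR_0p$. This vector satisfies $\|\xi\|\le2\eta N/k$, so (11) still applies. The new process, switched to the global rates on leaving the thermal states, is therefore within $o(1)$ of the global trajectory.

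By Lemma 7, the global trajectory is within $o(1)$ of the original local one, so it w.h.p. stays thermal. Hence the switch w.h.p. never occurs, and part (a) applies. ∎

In particular, by the Chernoff bound, every load is w.h.p. within $O(\sqrt{k\ln N})$ of the mean, however large the capacity $C$ is.

## VI. Discussion

A local, asynchronous edge dynamic can generate the entire ER ensemble from a ring, or from any connected topology of bounded degree once its links are duplicated. It needs walks of length $(2+o(1))\ln N/\ln k$ and a time of $(1+o(1))\ln N$ edge lifetimes, and both constants are exact. To leading order, locality costs nothing in the number of updates.

The theorem concerns the corrected protocol of Section IV. It does not cover walks restricted to the direction of the edges, or constant mean degree. The lower bound $\ell_*$ is proved for simple random walks, and for general insertion rules we have proved only $\ell_*/2$. Whether non-backtracking walks can enter this gap remains open.
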